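# Tarski and Russell Universes: A Short Proof of Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquand and Sterbac have shown that the Tarski and Russell presentations of a cumulative hierarchy of universes are equivalent under judgemental $\beta\eta$-conversion, and that the equivalence extends to the generalised algebraic and unannotated presentations. We give a simpler, self-contained proof. The Tarski–Russell theorem needs no model: it follows from the untyped Church–Rosser theorem and one induction on erased terms. The unannotated syntax also requires injectivity of dependent products. We obtain this from the soundness of a small graph model, without normalisation or a logical relation.

## 1 Introduction

A universe à la Tarski is a type of codes, with explicit operations that decode a code or lift it to a larger universe. A universe à la Russell leaves these operations silent. Models are defined for the first style, while people write in the second, usually also omitting most type annotations. Coquand and Sterbac [6] justify this practice by proving that each forgetful map in

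$$\mathcal T_{\rm GAT}\longrightarrow\mathcal T_{\rm Tarski}\longrightarrow\mathcal T_{\rm Russell}\longrightarrow\mathcal T_{\rm PTS}$$

is an equivalence: every derivable judgement has a derivable preimage, unique up to conversion. Their main theorem concerns the middle arrow. We reprove all three equivalences, for the same systems.

**Related work.** The general method is due to Streicher [12]. One proves *coherence*, meaning that expressions with the same erasure are convertible, and then translates derivations rule by rule. Assaf [1] and Felicissimo and Winterhalter [7] studied cumulative universes with untyped $\beta$-conversion.

With judgemental $\beta\eta$-conversion, the proof in [6] rests on *definitional inversion*, that is, injectivity and disjointness of type formers. These properties can be deduced from normalisation [5, 11]. In [6] they come from the technique of Carneiro et al. [4], which solves a domain equation, interprets types as finitary projections, and proves adequacy by a logical relation indexed by compact elements.

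**Contributions.** We keep Streicher's method and simplify its inputs. For Tarski and Russell universes there are two changes.

- The domain model is unnecessary. The inversion properties needed here follow by erasing to the pure $\lambda$-calculus, a device used by Geuvers [8] for pure type systems with $\eta$.
- Coherence is proved by one induction on the *common erasure*. This replaces the mutual induction on three statements in [6], in which every case needs a second induction.

For the unannotated syntax there are two more.

- Injectivity of products follows from soundness alone, in a model where the value of $\Pi(A,B)$ records the conversion classes of $A$ and $B$. There is no adequacy theorem to prove.
- Two terms with the same erasure differ at most in one lift beneath a string of abstractions. This replaces the calculus of joins and coercions of [6].

The model combines known ingredients: graph models [10], in the form with preordered tokens [3, 9], and the pairing of terms with semantic values used in gluing proofs [5]. We have not seen this combination used to prove injectivity. The routine arguments for Theorem 9 and Lemma 11 follow [6, 12]. The only outside result on which the equivalences depend is the Church–Rosser theorem.

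**Structure of this paper.** In §2 we present the explicit theory and prove definitional inversion. In §3 we describe the other syntaxes, and in §4 we prove the equivalences. A reader who wants only the main theorem, Theorem 12, can skip §2.3, §4.1 and §4.3.

## 2 The Explicit Theory and Definitional Inversion

### 2.1 The presentation à la Tarski

The types and terms of $\mathcal T_{\rm Tarski}$, with de Bruijn indices, are

$$
\begin{aligned}
A,B&::=\mathsf U_n\mid\Pi(A,B)\mid T_n(a),\\
a,b,c&::=v_i\mid\lambda(A,B,b)\mid\mathsf{app}(A,B,c,a)\mid\mathsf U^n_m\mid\Pi^n(a,b)\mid t^n_m(a).
\end{aligned}
$$

Substitution $e[\alpha]$ is a meta-operation. We write $e\mathsf p$ for weakening, $e[a]$ for substitution of the last variable, and $\alpha^+$ for $\alpha$ carried under a binder.

The judgements express well-formedness and conversion of contexts, types and terms. Contexts are formed and compared entry by entry. In a well-formed context $\Gamma$, the rules are as follows.

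- *Variables.* If $A$ is a type, then $\Gamma.A\vdash v_0:A\mathsf p$. If also $v_i:B$, then $\Gamma.A\vdash v_{i+1}:B\mathsf p$.
- *Products.* Let $A$ be a type and $\Gamma.A\vdash B\ \mathsf{type}$. Then $\Pi(A,B)$ is a type. If $\Gamma.A\vdash b:B$, then $\lambda(A,B,b):\Pi(A,B)$. If $c:\Pi(A,B)$ and $a:A$, then $\mathsf{app}(A,B,c,a):B[a]$.
- *Universes.* Each $\mathsf U_n$ is a type.
- *Codes.* We have $\mathsf U^n_m:\mathsf U_n$ for $m<n$. If $a:\mathsf U_m$, then $T_m(a)$ is a type and $t^n_m(a):\mathsf U_n$ for $m\le n$. If also $\Gamma.T_m(a)\vdash b:\mathsf U_m$, then $\Pi^m(a,b):\mathsf U_m$.
- *Conversion.* The type of a term, or of an equation, may be replaced by a convertible one.

Conversion is the typed congruence generated by the well-typed instances of

$$\mathsf{app}(A,B,\lambda(A,B,b),a)=b[a],\qquad c=\lambda(A,B,\mathsf{app}(A\mathsf p,B\mathsf p^+,c\mathsf p,v_0)),$$

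and of the *universe equations*

$$
\begin{gathered}
T_n(\mathsf U^n_m)=\mathsf U_m,\qquad T_n(\Pi^n(a,b))=\Pi(T_n(a),T_n(b)),\qquad T_n(t^n_m(a))=T_m(a),\\
t^n_m(\mathsf U^m_k)=\mathsf U^n_k,\qquad t^n_m(\Pi^m(a,b))=\Pi^n(t^n_m(a),t^n_m(b)),\\
t^n_m(t^m_k(a))=t^n_k(a),\qquad t^n_n(a)=a.
\end{gathered}
$$

**Lemma 1 (Structural properties).**

1. Weakening, substitution and context conversion are admissible. Convertible substitutions send a well-formed expression to convertible expressions.
2. The contexts, types and terms of a derivable judgement are well-formed.
3. If $\Gamma\vdash a:A$, then the premises of the rule for the head constructor of $a$ hold, and $A$ is convertible to the type that this rule assigns (for a variable, its declared type). In particular, types are unique up to conversion.

*Proof.* These are the usual inductions on the height of derivations. First, a derivation in $\Gamma.A$ contains one of $\Gamma\vdash A\ \mathsf{type}$. Next come weakening and substitution. Substituting the identity gives conversion between well-formed contexts, and the claim on convertible substitutions follows by induction on typing. Then (2) follows by induction; for $\eta$, note that only one rule concludes $\Pi(A,B)\ \mathsf{type}$. For (3), remove the final uses of the conversion rule, and for a variable induct on its index. ∎

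We use this lemma silently. We write $e\equiv e'$ for conversion in the current context. By (3), there is no need to mention the type.

### 2.2 Injectivity of universes and no-confusion

The Church–Rosser theorem states that two $\beta\eta$-convertible terms of the pure $\lambda$-calculus have a common $\beta\eta$-reduct [2, §3.3].

**Theorem 2.** In any context, $\mathsf U_m\equiv\mathsf U_n$ implies $m=n$, and $\Pi(A,B)\equiv\mathsf U_n$ never holds.

*Proof.* Take distinct fresh variables $\pi,u_0,u_1,\dots$, and translate to pure $\lambda$-terms:

$$
\begin{gathered}
v_i^\circ=v_i,\qquad \lambda(A,B,b)^\circ=\lambda b^\circ,\qquad \mathsf{app}(A,B,c,a)^\circ=c^\circ a^\circ,\\
T_n(a)^\circ=t^n_m(a)^\circ=a^\circ,\qquad (\mathsf U_m)^\circ=(\mathsf U^n_m)^\circ=u_m,\\
\Pi(A,B)^\circ=\pi\,A^\circ(\lambda B^\circ),\qquad \Pi^n(a,b)^\circ=\pi\,a^\circ(\lambda b^\circ).
\end{gathered}
$$

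The translation commutes with substitution. It sends $\beta$ to $\beta$, $\eta$ to $\eta$, and each universe equation to an identity, so it preserves conversion. The $u_n$ are distinct normal forms, and every reduct of $\pi MN$ has the form $\pi M'N'$. Both claims follow by Church–Rosser. ∎

A *code* is a term whose type is a universe. Its level is now uniquely determined, so we abbreviate $T_m(a)$ and $t^n_m(a)$ to $Ta$ and $t^na$.

### 2.3 Injectivity of products

This subsection is used only for the unannotated syntax. Fix a well-formed context $\Delta$. We build a model in which the value of a product carries its syntactic domain and codomain as a label. For labels to be preserved by $\beta$, a function must receive its argument both as a term and as a value. To evaluate in $\Delta$ itself, every type must have an element, and this will be the empty set.

Let $s$ range over well-typed terms of $\Delta$, up to conversion. A *label* is a pair $\langle C,D\rangle$ with $\Delta\vdash C\ \mathsf{type}$ and $\Delta.C\vdash D\ \mathsf{type}$. Two labels are identified when $\Delta\vdash C=C'$ and $\Delta.C\vdash D=D'$. *Tokens* are generated by

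$$\tau::=\langle C,D\rangle\mid\mathsf{el}(\tau)\mid(s,X,\tau),\qquad X\text{ a finite set of tokens}.$$

A triple says that on the term $s$, with a value containing $X$, the output contains $\tau$. Let $\le$ be the least reflexive relation such that

$$(s,X,\tau)\le(s,X',\tau')\quad\text{whenever}\quad\tau\le\tau'\text{ and }X'\subseteq{\downarrow}X,$$

where ${\downarrow}X$ is the set of tokens below some member of $X$. It is transitive, by induction on the middle token. For a set $P$ of tokens, let $\mathcal D(P)$ consist of the subsets of $P$ that are downward closed within $P$. A map on sets of tokens is *continuous* if it preserves directed unions.

Given a set $S$ of terms and a set $P$ of tokens, put $\widehat X=P\cap{\downarrow}X\in\mathcal D(P)$, and define

$$
\begin{aligned}
\mathrm{gr}(f)&=\{(s,X,\tau): s\in S,\ X\subseteq P,\ \tau\in f(s,\widehat X)\},\\
F\cdot(s,x)&=\{\tau:(s,X,\tau)\in F\text{ for some }X\subseteq x\}.
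\end{aligned}
$$

**Lemma 3 (Graphs).** Let $f(s,x)$ and $Q(s,x)$ be continuous in $x$, and let $F\in\mathcal D(\mathrm{gr}\,Q)$. With $s$ ranging over $S$ and $x$ over $\mathcal D(P)$:

1. $\mathrm{gr}(f)\cdot(s,x)=f(s,x)$.
2. If $f(s,x)\in\mathcal D(Q(s,x))$ for all $s,x$, then $\mathrm{gr}\,f\in\mathcal D(\mathrm{gr}\,Q)$.
3. $F\cdot(s,x)\in\mathcal D(Q(s,x))$.
4. $\mathrm{gr}\big((s,x)\mapsto F\cdot(s,x)\big)=F$.

*Proof.* (1) The left side is the union of the $f(s,\widehat X)$ over finite $X\subseteq x$. Since $X\subseteq\widehat X\subseteq x$, continuity gives the claim.

(2) Clearly $\mathrm{gr}\,f\subseteq\mathrm{gr}\,Q$. Suppose that $(s,X,\tau)\in\mathrm{gr}\,Q$ lies below $(s,X',\tau')\in\mathrm{gr}\,f$. Then $\widehat{X'}\subseteq\widehat X$, so $\tau\le\tau'\in f(s,\widehat X)$. As $\tau\in Q(s,\widehat X)$, we get $\tau\in f(s,\widehat X)$.

(3) We have $F\cdot(s,x)\subseteq Q(s,x)$ by (1). Let $\tau\in Q(s,x)$ and $\tau\le\tau'$, where $(s,X',\tau')\in F$ and $X'\subseteq x$. By continuity there is a finite $X$ with $X'\subseteq X\subseteq x$ and $\tau\in Q(s,\widehat X)$. Then $(s,X,\tau)$ is in $\mathrm{gr}\,Q$ and below $(s,X',\tau')$, so it is in $F$.

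(4) The inclusion $\supseteq$ follows from $X\subseteq\widehat X$. Conversely, a triple $(s,X,\tau)$ of the left side is in $\mathrm{gr}\,Q$ by (3). It lies below some $(s,X',\tau)\in F$ with $X'\subseteq\widehat X$, so it is in $F$. ∎

An *environment* $\gamma$ for $\Gamma$ consists of a well-typed substitution $\sigma$ of terms of $\Delta$ for the variables of $\Gamma$, taken up to conversion, and a set of tokens $x_i$ for each variable. We write $(\gamma,s,x)$ for an extended environment.

**Definition 4 (Interpretation).** For $e$ well-formed in $\Gamma$, we define a set of tokens $[\![e]\!]\gamma$ by recursion on $e$. The *web* of a type is $W_A\gamma=\{\tau:\mathsf{el}(\tau)\in[\![A]\!]\gamma\}$. We write $\mathrm{gr}_A$ for $\mathrm{gr}$ with $S$ the terms of type $A[\sigma]$ and $P=W_A\gamma$. Let $K$ be the set of tokens that are not triples, and apply $\mathsf{el}$ to sets elementwise.

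$$
\begin{aligned}
[\![v_i]\!]\gamma&=x_i\\
[\![T_n(a)]\!]\gamma=[\![t^n_m(a)]\!]\gamma&=[\![a]\!]\gamma\\
[\![\mathsf U_m]\!]\gamma=[\![\mathsf U^n_m]\!]\gamma&=\mathsf{el}(K)\\
[\![\Pi(A,B)]\!]\gamma&=\{\langle A[\sigma],B[\sigma^+]\rangle\}\cup\mathsf{el}\big(\mathrm{gr}_A((s,x)\mapsto W_B(\gamma,s,x))\big)\\
[\![\Pi^n(a,b)]\!]\gamma&=[\![\Pi(T_n(a),T_n(b))]\!]\gamma\\
[\![\lambda(A,B,b)]\!]\gamma&=\mathrm{gr}_A\big((s,x)\mapsto[\![b]\!](\gamma,s,x)\big)\\
[\![\mathsf{app}(A,B,c,a)]\!]\gamma&=[\![c]\!]\gamma\cdot(a[\sigma],[\![a]\!]\gamma)
\end{aligned}
$$

The clauses do not mention $\Gamma$, and by Lemma 1 they depend only on the conversion class of $\sigma$. Since the sets $X$ are finite, induction on $e$ shows that $[\![e]\!]\gamma$ is continuous in the $x_i$. For a well-typed substitution $\alpha$ we have

$$[\![e[\alpha]]\!]\gamma=[\![e]\!]\big(\alpha(i)[\sigma],\ [\![\alpha(i)]\!]\gamma\big)_i.\tag{1}$$

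This is proved by induction on $e$, first for renamings and then in general, using the case of weakening to pass under binders.

Call the empty environment *valid*, and call $(\gamma,s,x)$ valid for $\Gamma.A$ if $\gamma$ is valid and $x\in\mathcal D(W_A\gamma)$.

**Lemma 5 (Soundness).** Let $\gamma$ be valid for $\Gamma$. If $\Gamma\vdash a:A$, then $[\![a]\!]\gamma\in\mathcal D(W_A\gamma)$. Types or terms that are convertible in $\Gamma$ have the same value at $\gamma$.

*Proof.* By induction on derivations.

*Typing.* Variables are handled by validity and (1), and the conversion rule by the induction hypothesis. Abstraction is Lemma 3(2). Application is Lemma 3(3) together with (1). Every universe has web $K$, and $\mathcal D(K)$ contains every subset of $K$. The values of $\mathsf U^n_m$ and $\Pi^n(a,b)$ contain no triples, and a lift changes neither the value nor the web.

*Congruence.* Reflexivity, symmetry and transitivity are immediate. The set $\mathrm{gr}_A(f)$ depends only on the conversion class of $A[\sigma]$, on $W_A\gamma$, and on the values $f(s,x)$ for which $(\gamma,s,x)$ is valid. The label of a product and the term $a[\sigma]$ in an application depend only on the conversion classes of the components. So each congruence rule follows from its premises and their induction hypotheses.

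*Equations.* By (1), the $\beta$-rule is Lemma 3(1) and the $\eta$-rule is Lemma 3(4). Their hypotheses hold by induction on the premises $a:A$ and $c:\Pi(A,B)$, respectively. The two sides of each universe equation have the same value by definition. For the lift of a product code, the labels and the sets $S$ agree because $T(t^na)\equiv Ta$ and $T(t^nb)\equiv Tb$. ∎

**Theorem 6.** If $\Delta\vdash\Pi(A,B)=\Pi(A',B')$, then $\Delta\vdash A=A'$ and $\Delta.A\vdash B=B'$.

*Proof.* Let $\gamma$ consist of the identity substitution, with every $x_i=\emptyset$. It is valid, so the two products have the same value at $\gamma$. The only label belonging to the first value is $\langle A,B\rangle$, and the only one belonging to the second is $\langle A',B'\rangle$. These labels are therefore equal. ∎

## 3 The Other Syntaxes

### 3.1 Presentations

The theory $\mathcal T_{\rm GAT}$ makes substitution explicit. It has the operations and laws of a category with families: identity, composition, the map to the empty context, pairing $(\sigma,a)$, projections $\mathsf p,\mathsf q$, and the action $e\sigma$. To these it adds the constructors and equations of §2.1, and equations moving a substitution through each constructor. Here $[a]=(\mathsf{id},a)$ and $\sigma^+=(\sigma\mathsf p,\mathsf q)$, and constants are annotated with their contexts.

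The theory $\mathcal T_{\rm Russell}$ has a single class of expressions, built from $v_i$, $\mathsf U_n$, $\Pi$, $\lambda$ and $\mathsf{app}$. It replaces the rules for codes and the universe equations by

$$
\frac{\Gamma\vdash A:\mathsf U_n}{\Gamma\vdash A\ \mathsf{type}}\qquad
\frac{\Gamma\vdash A:\mathsf U_m}{\Gamma\vdash A:\mathsf U_n}\qquad
\frac{\Gamma\vdash A:\mathsf U_n\quad\Gamma.A\vdash B:\mathsf U_n}{\Gamma\vdash\Pi(A,B):\mathsf U_n}\qquad
\frac{\Gamma\vdash}{\Gamma\vdash\mathsf U_m:\mathsf U_n}\tag{2}
$$

for $m<n$, together with the versions of the first three rules for equations.

The theory $\mathcal T_{\rm PTS}$ is $\mathcal T_{\rm Russell}$ with $\lambda(A,b)$ and $c\,a$ in place of $\lambda(A,B,b)$ and $\mathsf{app}(A,B,c,a)$. In the application rule and the congruence rules, premises about the deleted annotations are dropped.

### 3.2 Forgetful maps

The map $e\mapsto e^{\mathsf T}$ from $\mathcal T_{\rm GAT}$ to $\mathcal T_{\rm Tarski}$ drops context annotations, sends $\mathsf q$ to $v_0$, and carries out substitutions. The map $e\mapsto|e|$ from $\mathcal T_{\rm Tarski}$ to $\mathcal T_{\rm Russell}$ is given by

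$$|T_n(a)|=|t^n_m(a)|=|a|,\qquad|\mathsf U^n_m|=\mathsf U_m,\qquad|\Pi^n(a,b)|=\Pi(|a|,|b|),$$

and is homomorphic elsewhere. The map $e\mapsto e^{\mathsf P}$ from $\mathcal T_{\rm Russell}$ to $\mathcal T_{\rm PTS}$ deletes annotations. We put $\|e\|=|e|^{\mathsf P}$, and call $|\cdot|$ and $\|\cdot\|$ the two *erasures*.

**Lemma 7.**

1. The three maps preserve derivability, and the erasures commute with substitution.
2. Every well-formed Tarski type $A$ is convertible to some $Ta$ with $|a|=|A|$.
3. If a well-formed Tarski type in $\Gamma$ erases to $\Pi(E,F)$, there are types $A$ in $\Gamma$ and $B$ in $\Gamma.A$ that erase to $E$ and $F$.

*Proof.* (1) Commutation with substitution is a structural induction. Under $(\cdot)^{\mathsf T}$, the laws of substitution become identities, and the other rules become rules of $\mathcal T_{\rm Tarski}$ or instances of Lemma 1(1). Under $|\cdot|$, the rules for codes become trivial steps or the rules (2), and the universe equations become instances of reflexivity. All remaining rules, including those for $(\cdot)^{\mathsf P}$, go to their counterparts.

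(2) Induct on $A$. We have $\mathsf U_n\equiv T\mathsf U^{n+1}_n$. If $A\equiv Ta$ and $B\equiv Tb$, then $\Pi(A,B)\equiv T\,\Pi^n(t^na,t^nb)$ for large $n$.

(3) The type is either some $\Pi(A,B)$ or the decoding of an iterated lift of some $\Pi^n(a,b)$. In the second case take $Ta$ and $Tb$. ∎

**Definition 8.** A forgetful map is an *equivalence* if every derivable judgement of its target is the image of a derivable judgement, and any two such preimages have convertible contexts, types and terms.

An erasure is *coherent* if, in every context, well-formed types with the same erasure are convertible, and so are terms with the same erasure and convertible types. Well-formed contexts with the same erasure are then convertible too, by induction on their length.

## 4 The Equivalences

### 4.1 Substitutions ($\mathcal T_{\rm GAT}$ and $\mathcal T_{\rm Tarski}$)

**Theorem 9.** The map $(\cdot)^{\mathsf T}$ is an equivalence.

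*Proof.* Let $\lceil e\rceil$ be obtained from $e$ by replacing $v_i$ with $\mathsf q\mathsf p\cdots\mathsf p$ ($i$ weakenings) and reading context annotations off the ambient context. Then $\lceil e\rceil^{\mathsf T}=e$. Say that an explicit substitution $\sigma$ *realises* $\alpha$ if $\lceil v_i\rceil\sigma\equiv\lceil\alpha(i)\rceil$ for every variable in scope. In that case

$$\lceil e\rceil\sigma\equiv\lceil e[\alpha]\rceil\quad\text{whenever }\lceil e\rceil\text{ is well-formed}.\tag{3}$$

To see this, induct on $e$, moving $\sigma$ inwards. Under a binder we need $\sigma^+$ to realise $\alpha^+$, which amounts to $\lceil\alpha(i)\rceil\mathsf p\equiv\lceil\alpha(i)\mathsf p\rceil$. This is immediate when $\alpha$ is a renaming. In general it is an instance of (3) for renamings.

By (3) and congruence, $\lceil\cdot\rceil$ takes every rule to an admissible one. This gives existence.

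For uniqueness, induct on well-formed expressions of $\mathcal T_{\rm GAT}$ to show that $e\equiv\lceil e^{\mathsf T}\rceil$ for contexts, types and terms, and that $\sigma$ realises $\sigma^{\mathsf T}$. Action and composition use (3). The other substitution constructors use the identity and projection laws, and the remaining cases are congruences. ∎

### 4.2 Universes ($\mathcal T_{\rm Tarski}$ and $\mathcal T_{\rm Russell}$)

For well-typed Tarski terms in one context, write $a\sim a'$ if either $a\equiv a'$, or $a\equiv t^mw$ and $a'\equiv t^nw$ for some code $w$ and levels $m,n$. This relation has two properties.

**(a)** *Related terms with convertible types are convertible.* Indeed, $\mathsf U_m\equiv\mathsf U_n$ forces $m=n$ by Theorem 2.

**(b)** *If one of two related terms is a code, then both are convertible to lifts of a single code.* When $a\equiv a'$, take $w=a$. It follows from the universe equations that $Ta\equiv Ta'$, and that the terms remain related when either is lifted.

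**Lemma 10 (Coherence).** In any context, well-typed terms with $|a|=|a'|$ satisfy $a\sim a'$, and well-formed types with $|A|=|A'|$ satisfy $A\equiv A'$. Hence, by (a), $|\cdot|$ is coherent.

*Proof.* Induct on the common erasure $e$, for all contexts at once. By Lemma 7(2) and (b), the claim for types erasing to $e$ follows from the claim for terms erasing to $e$.

For terms, (b) allows us to remove all outermost lifts from $a$ and $a'$, which does not change $e$. The two terms then have the same kind of head.

- *Variables.* The terms are identical.
- *Universe codes.* Both $\mathsf U^m_k$ and $\mathsf U^n_k$ are convertible to lifts of $\mathsf U^{k+1}_k$.
- *Product codes.* Let $a=\Pi^m(b,c)$ and $a'=\Pi^n(b',c')$, with $m\le n$ by symmetry. The terms $t^nb$ and $b'$ have the same type and the same erasure, which is a subexpression of $e$. So $t^nb\equiv b'$, by induction and (a). The contexts of $c$ and $c'$ are therefore convertible, and $t^nc\equiv c'$ for the same reason. Hence $t^na\equiv a'$.
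- *Abstractions and applications.* By induction the domain annotations are convertible, and then so are the codomain annotations. Corresponding subterms thus have convertible types, so they are convertible by induction and (a). Congruence gives $a\equiv a'$. ∎

**Lemma 11 (Streicher's argument).** If either erasure is coherent, then it is an equivalence.

*Proof.* Uniqueness follows by applying coherence to the context, then to the types, then to the terms of a judgement.

For existence, first note two consequences of coherence and conversion.

- If a judgement has a derivable preimage, it has one over *any* well-formed preimage of its context. For a judgement about terms, we may also prescribe any well-formed preimage of their type.
- If an equation has a derivable preimage, it holds between *any* preimages of its two sides that are well-formed in the chosen context and at the chosen type.

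Now induct on the implicit derivation. For its last rule, choose one preimage of each context, type and term that the rule mentions, in order of dependency. As types of terms, use $\mathsf U_n$ for $\mathsf U_n$, and use the product of the chosen preimages of $A$ and $B$ for $\Pi(A,B)$. The induction hypothesis supplies these preimages, through Lemma 7(3) when $A$ and $B$ occur only inside $\Pi(A,B)$. By the two observations, all premises hold for these choices.

For the four rules (2), conclude with $Ta$, $t^na$, $\Pi^n(a,b)$ and $\mathsf U^n_m$ respectively, choosing $b$ in the context extended by $Ta$. For their equational versions, use the corresponding congruences. For the rule for $v_{i+1}$, use weakening, since the preimage of $v_i$ need not be a variable.

Every other rule has a counterpart in $\mathcal T_{\rm Tarski}$, which we apply. Any premise omitted in $\mathcal T_{\rm PTS}$ holds by well-formedness or reflexivity. The conclusion has the required erasure because erasure commutes with substitution. ∎

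Lemmas 7, 10 and 11 give the main theorem.

**Theorem 12 (Tarski and Russell).** A judgement is derivable in $\mathcal T_{\rm Russell}$ if and only if it is the erasure of a judgement derivable in $\mathcal T_{\rm Tarski}$. The latter is unique up to conversion. ∎

### 4.3 Annotations ($\mathcal T_{\rm Russell}$ and $\mathcal T_{\rm PTS}$)

We continue to work in $\mathcal T_{\rm Tarski}$, where types are unique. Once codomain annotations are erased, a lift can hide beneath abstractions: $\lambda(\mathsf U_0,\mathsf U_0,v_0)$ and $\lambda(\mathsf U_0,\mathsf U_1,t^1v_0)$ have the same image under $\|\cdot\|$. We show that this is the only new ambiguity.

For an extension $\Gamma.\Theta$ of $\Gamma$, write $\lambda\Theta.b:\Pi\Theta.B$ for iterated abstraction and product. Write $a\approx a'$ if either $a\equiv a'$, or

$$a\equiv\lambda\Theta.\,t^mw\quad\text{and}\quad a'\equiv\lambda\Theta.\,t^nw\tag{4}$$

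for some $\Theta$, possibly empty, some code $w$ in $\Gamma.\Theta$, and levels $m,n$.

This relation contains $\sim$. It satisfies (a), since $\Pi\Theta.\mathsf U_m\equiv\Pi\Theta.\mathsf U_n$ forces $m=n$ by Theorems 6 and 2. It satisfies (b), since by Theorem 2 the extension $\Theta$ is empty when either term is a code.

**Lemma 13.** In any context, well-typed terms with $\|a\|=\|a'\|$ satisfy $a\approx a'$, and well-formed types with $\|A\|=\|A'\|$ satisfy $A\equiv A'$. Hence $\|\cdot\|$ is coherent.

*Proof.* Since (a) and (b) hold, the induction of Lemma 10 applies unchanged except in its last case.

*Abstractions.* Let $a=\lambda(A,B,b)$ and $a'=\lambda(A',B',b')$. By induction $A\equiv A'$, and then $b\approx b'$ in $\Gamma.A$. If $b\equiv b'$, uniqueness of types gives $B\equiv B'$, so $a\equiv a'$. Otherwise $b,b'$ satisfy (4) for some $\Theta$, and $a,a'$ satisfy it for $A.\Theta$.

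*Applications.* Let $a=\mathsf{app}(A,B,c,d)$ and $a'=\mathsf{app}(A',B',c',d')$. By induction $c\approx c'$ and $d\approx d'$. If $c\equiv c'$, then uniqueness of types and Theorem 6 give $A\equiv A'$ and $B\equiv B'$. So $d\equiv d'$ by (a), and $a\equiv a'$.

Otherwise $c,c'$ satisfy (4). By Theorem 2, $\Theta$ is nonempty, say $\Theta=C.\Theta'$. Theorem 6 gives

$$A\equiv C\equiv A',\qquad B\equiv\Pi\Theta'.\mathsf U_m,\qquad B'\equiv\Pi\Theta'.\mathsf U_n.$$

Again $d\equiv d'$ by (a). Congruence and $\beta$ now yield $a\equiv(\lambda\Theta'.\,t^mw)[d]$ and $a'\equiv(\lambda\Theta'.\,t^nw)[d]$, which is of the form (4). ∎

**Theorem 14.** The maps $\|\cdot\|:\mathcal T_{\rm Tarski}\to\mathcal T_{\rm PTS}$ and $(\cdot)^{\mathsf P}:\mathcal T_{\rm Russell}\to\mathcal T_{\rm PTS}$ are equivalences.

*Proof.* The first claim follows from Lemmas 13 and 11. For the second, a Russell preimage of a judgement is obtained by applying $|\cdot|$ to a Tarski preimage. Given two Russell preimages, Theorem 12 provides Tarski preimages of both. These have the same image under $\|\cdot\|$, so they are convertible, and $|\cdot|$ preserves the conversions. ∎

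## 5 Conclusion and Future Work

Theorems 9, 12 and 14 establish the equivalence of the four presentations. Every derivable unannotated judgement therefore determines a judgement of $\mathcal T_{\rm GAT}$ up to conversion, and so has a single meaning in each model of that theory.

The proof of Theorem 12 manipulates only finite syntax. The proof of Theorem 6 uses sets of tokens, but no universes in the metatheory, and it never uses the restriction $m<n$ on universe codes. We have not mechanised these proofs, nor treated the extension to universe polymorphism sketched in [6]. It would be useful to know whether labelled tokens also handle the further type formers studied in [4].
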